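\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\inv{\mathrm{inv}}
\def\bars{\mathrm{bar}}
\def\W{\mathcal{W}}
\def\Q{\mathbb{Q}}

\begin{document}

\title[A symmetrical identity for restricted $q$-Eulerian numbers]{A short proof of a symmetrical identity for restricted $q$-Eulerian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin extended a symmetrical identity of Chung and Graham to the restricted $q$-Eulerian numbers. We derive this identity in a few lines from the definition of these numbers, by one substitution in their generating function. We also give a bijective proof, in which the involution only adds and removes bars on the letters of a fixed permutation.
\end{abstract}

\maketitle

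\section{Introduction}

Write $(q;q)_n:=(1-q)(1-q^2)\cdots(1-q^n)$ and $e(z):=\sum_{n\geq0}z^n/(q;q)_n$. The \emph{$q$-Eulerian polynomials} $A_n(t,q)=\sum_kA_{n,k}(q)t^k$ are given by
\begin{equation}\label{defA}
\sum_{n\geq0}A_n(t,q)\frac{z^n}{(q;q)_n}=\frac{(1-t)e(z)}{e(tz)-te(z)}.
\end{equation}
Shareshian and Wachs~\cite{sw} showed that they count permutations by excedances and by major index minus excedances. Let ${n\brack k}_q:=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}$ if $0\leq k\leq n$, and ${n\brack k}_q:=0$ otherwise. For $a,b\geq1$, the identity
\begin{equation}\label{cgk}
\sum_{k\geq1}{a+b\brack k}_qA_{k,a-1}(q)=\sum_{k\geq1}{a+b\brack k}_qA_{k,b-1}(q)
\end{equation}
is due to Chung, Graham and Knuth~\cite{cgk} for $q=1$, and to Han, Lin and Zeng~\cite{hlz} and Chung and Graham~\cite{cg} in general.

Chung and Graham~\cite{cg} found a similar identity for the number of permutations $\pi$ of $[n]:=\{1,\ldots,n\}$ with $k$ descents and $\pi(j)=n$. As a $q$-analogue of this number, Lin~\cite{lin} introduced the \emph{restricted $q$-Eulerian number} $B_{n,k}^{(j)}(q)$. It is the coefficient of $t^k$ in the polynomial $B_n^{(j)}(t,q)$ defined by
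\begin{equation}\label{defB}
\sum_{n\geq j}B_n^{(j)}(t,q)\frac{z^{n-1}}{(q;q)_{n-1}}=\frac{A_{j-1}(t,q)(qz)^{j-1}}{(q;q)_{j-1}}\cdot\frac{(1-t)e(tz)}{e(tz)-te(z)},
\end{equation}
and it is $0$ for $n<j$. The following is the main theorem of~\cite{lin}, where it is stated for $a,b\geq1$.

\begin{theorem}[Lin]\label{main}
For all integers $a,b\geq0$ and $j\geq2$,
\begin{equation}\label{sym}
\sum_{k\geq1}{a+b+1\brack k-1}_qB_{k,a}^{(j)}(q)=\sum_{k\geq1}{a+b+1\brack k-1}_qB_{k,b}^{(j)}(q).
\end{equation}
\end{theorem}

Two proofs appear in~\cite{lin}. The analytical one clears the denominator in~\eqref{defB} and rearranges the resulting sums with the help of a symmetry of $B_{n,k}^{(j)}(q)$. That symmetry is obtained from a recurrence for the $q$-Eulerian polynomials, an interpretation by admissible inversions, and a recursively defined involution. The bijective proof rests on a theorem of Foata and Han~\cite{fh} about hook factorizations, and on an involution with eight cases.

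Our proof uses only the definitions~\eqref{defA} and~\eqref{defB}. We keep the denominator and multiply~\eqref{defB} by $e(z)$. The effect of the substitution $(t,z)\mapsto(1/t,tz)$ on the product can then be read off, and it gives~\eqref{sym}.

This substitution is the classical way to see that the Eulerian polynomials are palindromic. The closest earlier work is that of Shareshian and Wachs~\cite{sw2}, who treated~\eqref{cgk} as the palindromicity of the \emph{$q$-binomial-Eulerian polynomials} $\tilde A_n(t,q)$. The expansion~\eqref{D} below, and the generating function of these polynomials, which is the fraction on the right of~\eqref{F}, both occur in~\cite[Sections~3 and~4]{sw2}. The products ${n\brack k}_qq^kA_k(t,q)\tilde A_{n-k}(t,q)$, which are the coefficients of~\eqref{F}, occur in a recurrence of Lin, Wang and Zeng~\cite{lwz}. To our knowledge, these ideas have not been applied to Theorem~\ref{main} before. No result of those papers is assumed here.

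Section~\ref{sec:gf} contains the complete proof of Theorem~\ref{main}. Since Chung and Graham asked for a bijective proof, we add one in Section~\ref{sec:bij}.

\section{A generating function proof of Theorem~\ref{main}}\label{sec:gf}

For a power series $f$ in $z$ with coefficients in $\Q(q)[t,t^{-1}]$, put
$$
f^*(t,z):=f(1/t,tz).
$$
The map $f\mapsto f^*$ is a ring automorphism. It sends $t^iz^n$ to $t^{n-i}z^n$, so it exchanges $e(z)$ and $e(tz)$. It also fixes the invertible series
\begin{equation}\label{D}
D:=\frac{e(tz)-te(z)}{1-t}=1-\sum_{n\geq2}(t+t^2+\cdots+t^{n-1})\frac{z^n}{(q;q)_n}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Let $U:=A_{j-1}(t,q)(qz)^{j-1}/(q;q)_{j-1}$. The right sides of~\eqref{defA} and~\eqref{defB} are $e(z)/D$ and $Ue(tz)/D$. Since $e(tz)=te(z)+(1-t)D$, we have
\begin{equation}\label{star}
\left(\frac{e(z)}{D}\right)^*=\frac{e(tz)}{D}=t\,\frac{e(z)}{D}+1-t.
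\end{equation}
As $j\geq2$, comparing the terms in $z^{j-1}$ gives $U^*=tU$. Now multiply~\eqref{defB} by $e(z)$:
\begin{equation}\label{F}
F:=\sum_{n\geq0}\Biggl(\sum_{k\geq1}{n\brack k-1}_qB_k^{(j)}(t,q)\Biggr)\frac{z^n}{(q;q)_n}=U\cdot\frac{e(z)e(tz)}{D}.
\end{equation}
The last fraction is fixed by $*$, so $tF=F^*$. For $n=a+b+1$, the coefficient of $t^{a+1}z^n/(q;q)_n$ in $tF$ is the left side of~\eqref{sym}. In $F^*$ it is the right side, because $(t^bz^n)^*=t^{a+1}z^n$.
\end{proof}

\begin{remark}
For $j=1$ we have $U=1$, so $F^*=F$ instead. By~\eqref{star}, in this case $F=e(z)\bigl(1+t\sum_{k\geq1}A_k(t,q)z^k/(q;q)_k\bigr)$, and the coefficients of $t^az^{a+b}$ in $F=F^*$ give~\eqref{cgk}.
\end{remark}

\section{A bijective proof of Theorem~\ref{main}}\label{sec:bij}

As in~\cite{lin}, we first interpret the two sides of~\eqref{sym} and then construct an involution. Our objects are barred permutations, a variant of the banners of Shareshian and Wachs~\cite{sw}.

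\subsection{An interpretation by barred permutations}

A \emph{barred word} is a word $w=w_1\cdots w_n$ of distinct positive integers, some of which carry a bar. It is a \emph{barred permutation} if its letters are $1,\ldots,n$. Letters are compared without regard to bars. Let $\bars(w)$ be the number of bars, and let $\inv(w)$ be the number of pairs $i<l$ with $w_i>w_l$. We call $w$ \emph{proper} if, at every descent $w_i>w_{i+1}$, the letter $w_i$ is unbarred and the letter $w_{i+1}$ is barred. In generating functions, a barred permutation $w$ of $[n]$ has weight
$$
t^{\bars(w)}q^{\inv(w)}\frac{z^n}{(q;q)_n}.
$$

We use one standard fact~\cite[Proposition~1.7.1]{st}. For an ordered partition $(S_1,\ldots,S_m)$ of $[n]$, let $\inv(S_1,\ldots,S_m)$ count the pairs $u>v$ with $u$ in an earlier block than $v$. Summing over the partitions with given block sizes $n_1,\ldots,n_m\geq0$, one has
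\begin{equation}\label{multi}
\sum q^{\inv(S_1,\ldots,S_m)}=\frac{(q;q)_n}{(q;q)_{n_1}\cdots(q;q)_{n_m}}.
\end{equation}
An inversion of a concatenation lies either inside one factor or between two factors. So, by~\eqref{multi}, generating functions multiply under concatenation, provided that each factor is restricted only by its own length, bars and relative order.

\begin{lemma}\label{le:proper}
The generating function of proper barred permutations is $e(z)e(tz)/D$. For those that do not end with a barred letter it is $e(z)/D$.
\end{lemma}

\begin{proof}
Record the bars of $w$ as a binary word, writing $1$ for a barred letter and $0$ for an unbarred one. This word factors uniquely as
$$
(0^{l})\,(1^{i_1}0^{l_1})\cdots(1^{i_r}0^{l_r})\,(1^{i}),
$$
where $l,r,i\geq0$ and all $i_s,l_s\geq1$. Two adjacent positions lie in different factors exactly when they read $01$. Hence $w$ is proper if and only if it is increasing on each factor. The first factor contributes $e(z)$ and the last contributes $e(tz)$. A middle factor of length $n$ has between $1$ and $n-1$ bars, so each middle factor contributes $1-D$, by~\eqref{D}. The total is
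$$
e(z)\sum_{r\geq0}(1-D)^r\,e(tz)=\frac{e(z)e(tz)}{D}.
$$
For the second statement, take $i=0$.
\end{proof}

For $j\geq2$, let $\W_n^{(j)}$ be the set of barred permutations $w=\sigma\rho$ of $[n]$ such that
\begin{itemize}
\item $\sigma$ is proper, has length $j-1$, and ends with an unbarred letter;
\item $\rho$ is proper and may be empty.
\end{itemize}
No condition is imposed at the junction of $\sigma$ and $\rho$.

\begin{lemma}\label{le:int}
For $j\geq2$ and $n,a\geq0$,
$$
\sum_{k\geq1}{n\brack k-1}_qB_{k,a}^{(j)}(q)=q^{j-1}\sum_{\substack{w\in\W_n^{(j)}\\ \bars(w)=a}}q^{\inv(w)}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{le:proper} and~\eqref{defA}, the factors $\sigma$ and $\rho$ have generating functions $q^{1-j}U$ and $e(z)e(tz)/D$. By~\eqref{F}, the product of these is $q^{1-j}F$.
\end{proof}

The factor $e(z)$ records the longest unbarred prefix of $\rho$. So the $k$th summand in Lemma~\ref{le:int} counts those $w$ for which this prefix has length $n-k+1$.

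\subsection{The involution}

\begin{lemma}\label{le:inv}
For $j\geq2$, there is an involution $w\mapsto w'$ on $\W_n^{(j)}$ with
$$
\inv(w')=\inv(w)\quad\text{and}\quad\bars(w)+\bars(w')=n-1.
$$
\end{lemma}

\begin{proof}
Call a letter of $w=\sigma\rho$ \emph{bound} if it is the last letter of $\sigma$, or one of the two letters of a descent inside $\sigma$ or inside $\rho$. Call the other letters \emph{free}. Form $w'$ by barring every unbarred free letter and unbarring every barred free letter. The definition of $\W_n^{(j)}$ restricts only the bars on bound letters, and the underlying permutation does not change. So this is an involution on $\W_n^{(j)}$ that preserves $\inv$.

Suppose that $\sigma$ and $\rho$ have $d$ descents in total. Each descent is an unbarred letter followed by a barred one. Hence no two of them share a letter, and none contains the unbarred last letter of $\sigma$. There are thus $2d+1$ bound letters, of which $d$ are barred in both $w$ and $w'$. Each of the $n-1-2d$ free letters is barred in exactly one of $w$ and $w'$. Therefore $\bars(w)+\bars(w')=2d+(n-1-2d)=n-1$.
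\end{proof}

For example, with $n=8$ and $j=4$, the involution exchanges
$$
5\,\bar2\,7\,|\,\bar1\,8\,\bar3\,4\,6\quad\text{and}\quad5\,\bar2\,7\,|\,1\,8\,\bar3\,\bar4\,\bar6,
$$
whose free letters are $1$, $4$ and $6$.

Taking $n=a+b+1$ in Lemmas~\ref{le:int} and~\ref{le:inv} gives the bijective proof of Theorem~\ref{main}.

\begin{remark}
Changing the bars on free letters plays the role of the Foata--Strehl action~\cite{fs}, a modified form of which is applied to $\tilde A_n(t,q)$ in~\cite{lwz}. Summing over all choices of these bars gives, for $n\geq j-1\geq1$,
$$
\sum_{k\geq1}{n\brack k-1}_qB_k^{(j)}(t,q)=q^{j-1}\sum_{\pi}q^{\inv(\pi)}\,t^{d(\pi)}(1+t)^{n-1-2d(\pi)}.
$$
Here $\pi$ runs over the permutations of $[n]$ for which the set $\{i\neq j-1:\pi_i>\pi_{i+1}\}$ contains neither $j-2$ nor two consecutive integers, and $d(\pi)$ is the size of this set. In view of~\eqref{F}, this expansion also follows from the $\gamma$-expansions of $A_n(t,q)$ and $\tilde A_n(t,q)$ in~\cite[Section~4]{sw2}.
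\end{remark}

\end{document}
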